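# The Exact Price of Pareto-Optimality in Connected Fair Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider indivisible goods that form a graph, where each agent must receive a connected bundle. Igarashi and Peters showed that Pareto-optimality can then conflict with envy-freeness up to one good (EF1). We determine the exact size of this conflict. For additive valuations on graphs of maximum degree $\Delta\ge2$, every allocation of maximum Nash welfare is Pareto-optimal and $\frac{\Delta-1}{\Delta^2}$-EF1, and no Pareto-optimal rule guarantees a larger factor. The impossibility holds on trees with binary valuations, and it survives the removal of any fixed number of goods. On a path the optimal factor is thus $1/4$. If envy is measured only against connected pieces, the optimal factor over all graphs is $1/4$, even for subadditive valuations. For connected division of a cake, the smallest envy ratio that can be guaranteed together with Pareto-optimality is $4$ for an interval and $9/2$ for graphs.

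## 1 Introduction

For additive valuations and unrestricted bundles, efficiency costs nothing in fairness: an allocation of maximum Nash welfare (MNW) is both Pareto-optimal and EF1 [8]. For goods such as time slots or plots of land, however, a bundle may be useful only if it is connected. Bouveret et al. [5] modelled this by a graph on the goods, and proposed studying the MNW rule in that model.

Igarashi and Peters [12] asked whether connectivity creates a tradeoff between efficiency and fairness. They found instances on a path in which every Pareto-optimal allocation violates EF1. Efficiency is the cause, since connected EF1 allocations of a path always exist [11]. Their examples leave open how large the conflict is, how it depends on the graph, and which rule handles it best.

We answer these three questions. The answer to the last is the MNW rule: under connectivity constraints, no Pareto-optimal rule has a better worst-case envy guarantee. Throughout, write
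$$\kappa(\Delta)=\frac{\Delta-1}{\Delta^2}.$$

**Contributions.**

- For additive valuations on graphs of maximum degree $\Delta$, every MNW allocation is $\kappa(\Delta)$-EF1 (Theorem 3.3).
- For every $\alpha>\kappa(\Delta)$ and every $k$, there is a tree of maximum degree $\Delta$, with binary valuations, on which *no* Pareto-optimal allocation is $\alpha$-EF$k$ (Theorem 3.5). This is our main result.
- If agents compare their bundle only with connected pieces of other bundles, the degree plays no role. The factor $1/4$ is attainable on every connected graph for subadditive valuations, and it is optimal (Theorems 3.4 and 3.6).
- For cakes, the optimal factor is $1/4$ on an interval and $2/9$ on graphs (Theorem 4.1).
- Finding a Pareto-optimal $\alpha$-EF1 allocation is NP-hard for every $\alpha>0$. Without Pareto-optimality, the factor $\kappa(\Delta)$ can be approached in polynomial time (Section 5).

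| resource | valuations | fairness notion | optimal $\alpha$ with PO |
|---|---|---|---|
| paths | additive | $\alpha$-EF1 | $1/4$ |
| graphs of maximum degree $\Delta$ | additive | $\alpha$-EF1 | $(\Delta-1)/\Delta^2$ |
| all connected graphs | subadditive | componentwise $\alpha$-EF1 | $1/4$ |
| interval cake | additive | $\alpha$-EF | $1/4$ |
| graphical cakes | additive | $\alpha$-EF | $2/9$ |

*Table 1. In each row, the MNW rule attains the factor and no Pareto-optimal (PO) rule exceeds it.*

**Related Work.** Our existence proofs adapt the exchange argument of Caragiannis et al. [8], which has been applied to other constraints. The MNW rule is $1/4$-EF1 under budget constraints [15] and $1/2$-EF1 under matroid constraints [9]. For connected bundles, Hummel and Igarashi [10] proved that it gives half of the pairwise maximin share. Arunachaleswaran et al. [1] related Nash welfare to envy on an interval cake. To our knowledge, the guarantee $1/4$ for Nash-optimal divisions of an interval is due to them, and we claim no novelty for that case.

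An instance on which the MNW rule performs badly does not exclude a better rule. Our lower bounds must defeat all Pareto-optimal allocations at once, and this needs a different kind of construction. It borrows two devices from the reductions in [12]: agents who separate parts of a path, and agents who can be satisfied at one of several places. Without connectivity, a conflict between EF1 and Pareto-optimality was recently found for submodular valuations [13].

Connected EF1 allocations without an efficiency requirement were studied in [2, 4, 11]. The proof of Theorem 3.4 is related to the two-agent arguments of Bilò et al. [4]. An interval cake always has a connected envy-free division [14], but a graphical cake need not [3]. For graphical cakes, Yuen and Suksompong [16] obtained constant multiplicative envy bounds for stars and for identical valuations. Theorem 4.1 gives such a bound for all graphs and all valuations, together with Pareto-optimality.

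## 2 Preliminaries

There is a finite set of agents and a connected graph $G=(V,E)$ whose vertices are the *items*. A *bundle* is a set of items that is empty or induces a connected subgraph. Each agent $i$ has a monotonic valuation $u_i$ on bundles, with $u_i(\emptyset)=0$.

The valuation is *subadditive* if $u_i(X\cup Y)\le u_i(X)+u_i(Y)$ whenever $X$, $Y$ and $X\cup Y$ are bundles. It is *additive* if $u_i(X)=\sum_{v\in X}u_i(\{v\})$, in which case we use this formula for all sets $X$. An additive valuation is *binary* if each item has value $0$ or $1$, and the items of value $1$ are *approved*.

An *allocation* $\pi$ partitions $V$ into bundles $\pi(i)$, one per agent. Any assignment of pairwise disjoint bundles can be *extended* to an allocation without hurting anyone, by repeatedly adding an unassigned item to an adjacent bundle. An allocation is *Pareto-optimal* if no other allocation is at least as good for all agents and better for one. An *MNW allocation* maximizes the number of agents with positive utility and, subject to this, the product of the positive utilities.

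Let $0<\alpha\le1$. For additive valuations, $\pi$ is *$\alpha$-EF$k$* if for all agents $i,j$ there is a set $S\subseteq\pi(j)$ with $|S|\le k$ and
$$u_i(\pi(i))\ge\alpha\cdot u_i(\pi(j)\setminus S).$$
For $\alpha=k=1$ this is the usual notion of EF1 [7].

For general valuations, $\pi$ is *componentwise $\alpha$-EF1* if for all $i,j$ with $\pi(j)\neq\emptyset$ there is an item $v\in\pi(j)$ such that $u_i(\pi(i))\ge\alpha\cdot u_i(C)$ for every component $C$ of $G[\pi(j)\setminus\{v\}]$. For additive valuations on a complete graph, this coincides with $\alpha$-EF1.

The papers [4, 12] use a stronger notion, in which the removed item must be *outer*, meaning that the rest of the bundle stays connected. Our impossibility results therefore apply to that notion too. The following example shows that it admits no positive guarantee at all, which is why we allow any item to be removed.

**Example 2.1.** Fix $\alpha>0$ and $W>1/\alpha$, and consider this path with additive valuations.

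| | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ |
|---|---|---|---|---|---|---|
| Alice, Bob | 1 | $W$ | 1 | 0 | 0 | 1 |
| Carol | 0 | 0 | 0 | 1 | 1 | 0 |

Suppose $\pi$ is Pareto-optimal and $\alpha$-EF1 with respect to outer items. Neither Alice nor Bob holds both $v_4$ and $v_5$, since Carol would then have utility $0$ and remain envious after one removal. By symmetry, assume that Bob does not hold $v_2$. The utilities of Alice, Bob and Carol are then at most $W+2$, $1$ and $2$.

These three values can be attained together, so $\pi$ attains them. Hence Alice holds exactly $\{v_1,v_2,v_3\}$. After an outer item is removed, Bob still values her bundle at $W+1>1/\alpha$, a contradiction. ∎

## 3 Pareto-Optimality & Approximate EF1 on Graphs

### 3.1 Existence Results

We need only the following consequence of maximizing Nash welfare.

**Lemma 3.1.** *Every MNW allocation $\pi$ is Pareto-optimal, and for distinct agents $i,j$ the following hold.*

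*(a) If $X,Y\subseteq\pi(j)$ are disjoint bundles, then $u_i(X)\,u_j(Y)\le u_i(\pi(i))\,u_j(\pi(j))$.*

*(b) If $u_j(\pi(j))=0$, then $u_i(\pi(j))\le u_i(\pi(i))$.*

*Proof.* Let $N^+$ be the set of agents with positive utility in $\pi$. A Pareto-improvement would either enlarge $N^+$, or preserve it and increase the product.

If (a) fails, give $X$ to $i$ and $Y$ to $j$. If (b) fails, give $\pi(j)$ to $i$ and nothing to $j$. In both cases, keep the other bundles and extend to an allocation. All agents in $N^+\cup\{i\}$ now have positive utility. By maximality of $|N^+|$, we have $i\in N^+$ and the set of agents with positive utility is unchanged. The product has then increased, a contradiction. ∎

The constant $\kappa(\Delta)$ comes from an elementary inequality.

**Lemma 3.2.** *Let $\Delta\ge2$ and $d\le\Delta$. Let $p_1,\dots,p_d\ge0$ sum to $1$, and let $q_1,\dots,q_d\in[0,\frac12]$. Then some $t$ satisfies*
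$$\max\{p_t(1-q_t),\,(1-p_t)q_t\}\ge\kappa(\Delta).$$

*Proof.* Choose $t$ with $p_t\ge1/\Delta$, and put $r=\min\{p_t,\frac12\}$. Then $r\in[\frac1\Delta,\frac12]$, so $r(1-r)\ge\kappa(\Delta)$. If $q_t\le r$, then $p_t(1-q_t)\ge r(1-r)$. Otherwise $r<q_t\le\frac12$. In that case $r=p_t$, and $(1-p_t)q_t\ge r(1-r)$. ∎

**Theorem 3.3.** *Let $\Delta\ge2$. If $G$ has maximum degree at most $\Delta$ and valuations are additive, then every MNW allocation is Pareto-optimal and $\kappa(\Delta)$-EF1.*

*Proof.* Fix distinct agents $i,j$, and let $H=\pi(j)$. By Lemma 3.1(b), we may assume $u_j(H)>0$.

Take a spanning tree $T$ of $G[H]$, and a centroid $v$ of $T$ for the weights $u_j$. Thus each of the components $B_1,\dots,B_d$ of $T-v$ is worth at most $u_j(H)/2$ to $j$, and $d\le\Delta$. Let $S=u_i(H\setminus\{v\})$. We may assume $S>0$, and we set
$$p_t=u_i(B_t)/S,\qquad q_t=u_j(B_t)/u_j(H).$$

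Both $B_t$ and $H\setminus B_t$ are bundles, and $u_i(H\setminus B_t)\ge S(1-p_t)$. Applying Lemma 3.1(a) to this pair in both orders gives
$$S\,p_t(1-q_t)\le u_i(\pi(i))\qquad\text{and}\qquad S\,(1-p_t)q_t\le u_i(\pi(i)).$$
By Lemma 3.2, $\kappa(\Delta)\,S\le u_i(\pi(i))$. ∎

The dependence on the degree arises because $H\setminus\{v\}$ may consist of many pieces, whose values are added. It disappears when each piece is considered separately.

**Theorem 3.4.** *On every connected graph with subadditive valuations, every MNW allocation is Pareto-optimal and componentwise $\frac14$-EF1.*

*Proof.* Again fix distinct $i,j$, let $H=\pi(j)$, and assume $u_j(H)>0$. Call $X\subseteq H$ *detachable* if $X$ and $H\setminus X$ are bundles and $u_j(H\setminus X)\ge u_j(H)/2$. By Lemma 3.1(a), every detachable $X$ satisfies $u_i(X)\le2u_i(\pi(i))$. By subadditivity, it suffices to find an item $v$ such that each component of $G[H\setminus\{v\}]$ is a union of at most two detachable sets.

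The empty set is detachable. Let $X$ be an inclusion-maximal detachable set, and let $Y=H\setminus X$, which is nonempty. If $X=\emptyset$, choose any $v\in Y$. Otherwise, let $Z$ be the set of items of $Y$ that have a neighbour in $X$. Take a minimal subtree of $G[Y]$ containing $Z$, and let $v$ be one of its leaves, or its only vertex. Then $v\in Z$, and $Z\setminus\{v\}$ lies within one component of $G[Y\setminus\{v\}]$.

Let $D$ be any component of $G[Y\setminus\{v\}]$. The set $H\setminus D$ is connected and strictly contains $X$, so it is not detachable. This means that $u_j(D)<u_j(H)/2$. Subadditivity gives $u_j(H\setminus D)>u_j(H)/2$, so $D$ is detachable.

Finally, $X$ is adjacent to at most one such $D$. Hence each component of $G[H\setminus\{v\}]$ has the form $X$, $D$ or $X\cup D$. ∎

In both proofs, the removed item depends only on the owner of the bundle, so a single item serves for all other agents.

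### 3.2 Impossibility Results

We now show that no choice among the Pareto-optimal allocations improves on these factors.

The construction offers two agents, Alice and Bob, a menu of *plans*, with one plan for each integer utility pair under a hyperbola. Auxiliary agents force them to follow the same plan. In each plan, one of the two envies the other by a factor of almost $1/\kappa(\Delta)$. They can reduce this envy only by sharing a region, which lowers the product of their utilities. The resulting utility pair lies below the hyperbola, so another plan dominates it.

**Theorem 3.5.** *Let $\Delta\ge2$, $k\ge1$ and $\alpha>\kappa(\Delta)$. There is an instance with binary additive valuations, on a tree of maximum degree $\Delta$, in which no Pareto-optimal allocation is $\alpha$-EF$k$. For $\Delta=2$, the tree is a path.*

*Proof.* Write $\kappa=\kappa(\Delta)$ and choose $\rho$ with $1/\alpha<\rho<1/\kappa$. Take an integer $K>\Delta^4$ so large that
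$$\rho\kappa\left(1+\tfrac1K\right)^4\le1,\tag{3.1}$$
$$\left(1-\tfrac1K\right)\left(\rho-\tfrac1K\right)-\tfrac kK>\tfrac1\alpha.\tag{3.2}$$
Set $M=\Delta K$ and $L=\Delta^4K$.

*Plans.* A *plan* is a pair of integers $(a,b)$ with $a,b\ge K$ and $ab\le KL$. For a given plan, write $\ell=\min\{a,b\}$ and $h=\max\{a,b\}$. The *holder* of the plan is Bob if $a\le b$, and Alice otherwise. The other of the two is its *rival*.

*Islands.* Each plan has a *contested island* and a *spare island*. An island consists of a centre, approved by nobody, to which $\Delta$ legs are attached. Each leg is a concatenation of $K$ paths called *cells*, so an island has $M$ cells. Alice and Bob approve the following numbers of items in each cell.

| | contested island | spare island |
|---|---|---|
| holder | $h$ | $0$ |
| rival | $\lfloor\rho\ell\rfloor$ | $\ell$ |

We have $h\le L$, $\ell\le\sqrt{KL}=\Delta^2K$ and $\rho<\Delta^2$. Hence every cell is worth at most $L$ to Alice and at most $L$ to Bob.

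*Auxiliary agents.* A *slot* is a path of $k+1$ items approved by one auxiliary agent and by nobody else. Auxiliary agents approve only the items in their slots, and they are of two kinds.

- For every unordered pair of cells belonging to different plans, there is a *watcher*, who has one slot inside each of the two cells. A cell consists of its slots and the items counted in the table, in any order.
- The islands are arranged in a sequence, and consecutive islands are joined by a slot that belongs to a *separator*. Each separator has just this one slot. These slots are attached to the outer ends of legs, with each leg used at most once.

The resulting graph is a tree of maximum degree $\Delta$, and it is a path if $\Delta=2$.

*Reference allocations.* Fix a plan $(a,b)$. Give its contested island to the holder and its spare island to the rival. Give each separator her slot, and give each watcher a slot that lies outside the islands of this plan. After extension to an allocation, Alice gets at least $Ma$, Bob gets at least $Mb$, and every auxiliary agent gets at least $k+1$.

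*Correctness.* Suppose that $\pi$ is Pareto-optimal and $\alpha$-EF$k$. Let $Mx$ and $My$ be the utilities of Alice and Bob.

**Step 1: bundles are confined to islands.** We first note:

> $(\ast)$ No auxiliary agent has each of her slots contained in another agent's bundle.

Such an agent would have utility $0$, and would value some bundle positively even after the removal of $k$ items.

A bundle that meets two islands contains a separator's slot. So by $(\ast)$, the bundles of Alice, Bob and the watchers each meet at most one island. It follows that every auxiliary agent has utility at most $k+1$, and that $x,y\le L$.

**Step 2: the product $xy$ is large.** By Step 1, each reference allocation is at least as good as $\pi$ for all auxiliary agents. Pareto-optimality therefore gives:

> $(\ast\ast)$ If a plan $(a,b)$ has $a\ge x$ and $b\ge y$, then $(a,b)=(x,y)$.

Applying this to the plans $(K,L)$ and $(L,K)$ shows that $x,y\ge K$. It also shows that $(\lfloor x\rfloor+1,\lfloor y\rfloor+1)$ is not a plan, so the product of these two integers exceeds $KL$. Hence
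$$xy\left(1+\tfrac1K\right)^2>KL.\tag{3.3}$$

**Step 3: Alice and Bob use the same plan.** Each of them has utility at least $MK=\Delta K^2>\Delta L$. So each of their bundles meets more than $\Delta$ cells of an island, and its intersection with that island is connected.

A connected subset of an island that contains no whole cell meets at most $\Delta$ cells: at most one per leg if it contains the centre, and at most two otherwise. So Alice and Bob each hold a whole cell. If these cells belonged to different plans, their watcher would violate $(\ast)$. Let $(a,b)$ be the common plan. Its holder has positive utility, and so is on the contested island.

**Step 4: the rival is on the spare island.** Suppose instead that both are on the contested island. One of the two bundles avoids the centre. It lies in a single leg and meets $s\le K$ cells. The other bundle meets $t$ cells. The two bundles are disjoint and connected, so at most one cell meets both, and $s+t\le M+1$. Since $K\le M/2$,
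$$st\le K(M+1-K)\le(\Delta-1)K^2\left(1+\tfrac1K\right)=\kappa M^2\left(1+\tfrac1K\right).$$
Each of these cells is worth $h$ to the holder and at most $\rho\ell$ to the rival. As $h\ell=ab\le KL$, we obtain
$$xy\le\rho\,h\ell\,\frac{st}{M^2}\le\rho\kappa\left(1+\tfrac1K\right)KL.$$
Together with (3.3), this contradicts (3.1).

**Step 5: the rival is envious.** By Step 4, we have $x\le a$ and $y\le b$. By $(\ast\ast)$, both hold with equality. So the rival has utility $M\ell$, and the holder owns every item she approves on the contested island.

In particular, the holder's bundle meets the outermost cell of each leg. By connectivity, it contains the other $M-\Delta$ cells entirely. After any $k$ items are removed, the rival values this bundle at least at
$$(M-\Delta)(\rho\ell-1)-k\;\ge\;M\ell\left[\left(1-\tfrac1K\right)\left(\rho-\tfrac1K\right)-\tfrac kK\right]\;>\;\frac{M\ell}{\alpha}.$$
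Here we used $\ell\ge K$ and (3.2). So $\pi$ is not $\alpha$-EF$k$, a contradiction. ∎

The proof never uses that $\pi$ allocates every item, so permission to discard items does not help.

For the componentwise notion, we need islands that stay connected when an item is removed.

**Theorem 3.6.** *For every $\alpha>1/4$, there is an instance with additive valuations, on a graph of maximum degree $3$, in which no Pareto-optimal allocation is componentwise $\alpha$-EF1.*

*Proof.* We use the construction above with $\Delta=2$ and $k=1$, and make two changes.

- Each island is now a cycle made of $M=2K$ cells. The separators' slots are attached to it at distinct vertices.
- In each cell of a contested island, the holder's value $h$ is spread evenly over all items of the cell, including those in slots.

The reference allocations are unchanged. Claim $(\ast)$ still holds: after one item is removed from a bundle containing a slot, some component contains an item of that slot. So Steps 1 and 2 apply as before. Step 3 applies because an arc that contains no whole cell meets at most two cells.

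In Step 4, at most two cells meet both of two disjoint arcs. Thus $s+t\le M+2$ and $st\le\frac14M^2(1+\frac1K)^2$. With (3.3), this again contradicts (3.1).

In Step 5, the holder values every item of the contested island, so she owns the whole cycle. After any one item is removed, the rest of the cycle lies in a single component. The rival values that component at least at $M(\rho\ell-1)-1>M\ell/\alpha$. ∎

## 4 Pareto-Optimality & Approximate Envy-Freeness on Cakes

We follow the model of [3, 16]. A *graphical cake* is a finite connected graph whose edges are divisible intervals. Each valuation is a non-atomic measure of positive finite total value. A *division* covers the cake by closed connected pieces, one per agent, any two of which share only finitely many points. In particular, vertices may be shared. A division is *$\alpha$-EF* if $u_i(\pi(i))\ge\alpha\cdot u_i(\pi(j))$ for all $i,j$. Pareto-optimality is defined relative to these connected divisions.

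**Theorem 4.1.** *Every interval cake has a Pareto-optimal $\frac14$-EF division, and every graphical cake has a Pareto-optimal $\frac29$-EF division. Neither factor can be increased, even for piecewise-uniform valuations.*

*Proof.* *Existence.* A connected piece meets each edge in at most two intervals. From any sequence of divisions, we can therefore extract a subsequence of one combinatorial type in which all interval endpoints converge. The limit is a division, and the utilities converge because the measures are non-atomic. Hence some division $\pi$ maximizes the product of the utilities.

This product is positive, since the agents can be given disjoint short intervals of positive value. So $\pi$ is Pareto-optimal. The proof of Lemma 3.1(a) applies to pieces $X,Y$ that share finitely many points.

Fix distinct $i,j$, and let $H=\pi(j)$. Turn $H$ into a tree by cutting its cycles at points. Choose a point $v$ of this tree such that each branch at $v$ is worth at most $u_j(H)/2$ to $j$. While there are at least four branches, merge the two that $j$ values least. The merged branch is still worth at most $u_j(H)/2$.

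We end with at most three branches, and with at most two if the cake is an interval. Each branch contains $v$, so each branch is connected and so is the union of the others. The calculation in Theorem 3.3 now applies with $S=u_i(H)$. It gives $u_i(\pi(i))\ge\kappa(3)\,u_i(H)$ in general, and $u_i(\pi(i))\ge\kappa(2)\,u_i(H)$ on an interval.

*Optimality.* Use the construction of Theorem 3.5 with $k=0$, taking $\Delta=2$ for an interval and $\Delta=3$ for a graphical cake. Keep the centres as vertices. Replace every other item by a unit interval, on which the agents who approved the item have density $1$. Say that a piece *meets* a cell or an island if their intersection has positive length.

Steps 1, 2, 3 and 5 apply unchanged, since they do not require the utilities to be integers. In Step 4, both pieces may now contain the centre. However, a piece that meets two legs contains an initial segment of each. As there are at most three legs, the two pieces cannot both do so. One piece therefore lies in a single leg, and the rest of Step 4 applies. ∎

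## 5 Finding Such Allocations

Theorem 3.3 guarantees existence, but lowering the factor does not make the search tractable. The following is a variant of a reduction in [12].

**Proposition 5.1.** *Fix $0<\alpha\le1/4$. Unless $\mathrm P=\mathrm{NP}$, a Pareto-optimal $\alpha$-EF1 allocation cannot be found in polynomial time, even on a path with binary valuations.*

*Proof.* Take an instance of Exact Cover by 3-Sets with $3r$ elements and $s\ge r$ sets. For each set, create a path of three items labelled by its elements. Join these paths in a line by two-item slots, each with its own separator. Add one agent per element, who approves the items labelled by that element. Add $s-r$ further agents, who approve all labelled items.

In an $\alpha$-EF1 allocation, nobody holds the whole slot of another agent. So element agents get at most $1$, the further agents get at most $3$, and separators get at most $2$.

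If an exact cover exists, some allocation attains all these bounds, and hence every Pareto-optimal $\alpha$-EF1 allocation attains them. Conversely, suppose an $\alpha$-EF1 allocation attains them. Then the further agents occupy $s-r$ whole paths, and the other $r$ paths contain all $3r$ labels, which gives an exact cover. So any Pareto-optimal $\alpha$-EF1 allocation decides the instance. ∎

The hardness comes entirely from Pareto-optimality.

**Proposition 5.2.** *For additive integer valuations on a graph of maximum degree $\Delta\ge2$, a $\frac{\kappa(\Delta)}{1+\varepsilon}$-EF1 allocation can be found in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* For each pair of agents, the proof of Theorem 3.3 uses at most $2\Delta$ inequalities from Lemma 3.1. Start with any allocation. While one of these inequalities is violated by a factor of more than $1+\varepsilon$, perform the reallocation from the proof of that lemma.

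Each step either enlarges the set of agents with positive utility, or preserves this set and multiplies the product of their utilities by more than $1+\varepsilon$. With $n$ agents and total values at most $U$, this product lies in $[1,U^n]$. So the number of steps is polynomial. At termination, the proof of Theorem 3.3 applies with an extra factor of $1+\varepsilon$. ∎

## 6 Conclusion

Under connectivity constraints, Pareto-optimality has an exact worst-case cost in envy, and the MNW rule pays no more than this cost. On a path the cost is a factor of $4$, although EF1 is attainable as soon as either efficiency or connectivity is given up.

Our lower bounds have two limitations. First, they use many auxiliary agents, so the optimal factor for a fixed small number of agents remains open. Second, they rely on items of value zero. On an interval cake this is unavoidable, since with strictly positive densities every connected envy-free division is Pareto-optimal among connected divisions [6]. We do not know the optimal factor for indivisible items on a path when all values are positive.
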